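# A Donsker theorem for the eigenvectors of sample covariance matrices under four moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Miao and Pan proved a central limit theorem for analytic functionals of the eigenvector empirical spectral distribution of a sample covariance matrix. We prove that the fluctuation of the distribution function itself converges, in the supremum norm, to a continuous Gaussian process. Only four moments are needed, and the test vectors are arbitrary. The convergence holds in the bulk for a general population covariance, and on the whole line under a stability condition that allows cusps and a hard edge. For the identity population we determine exactly when Silverstein's eigenvector process converges to a Brownian bridge. For real i.i.d. entries, this happens for all unit vectors if and only if the fourth moment is 3.

## 1. Introduction

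### 1.1 Setting

Let $X$ be an $n\times N$ matrix with independent entries, where $c_n=n/N\to c\in(0,\infty)$. Assume that $\mathbb EX_{ij}=0$, $\mathbb E|X_{ij}|^2=1$, and that the variables $|X_{ij}|^4$ are uniformly integrable over $i,j,n$. In the *i.i.d. case*, where all entries have one fixed law, the last condition just says that the fourth moment is finite.

Let $T$ be deterministic, normalized so that $0\le T\le I$, with $\liminf n^{-1}\operatorname{tr}T>0$. We treat two cases:

- the real case ($\beta=1$), where $X$, $T$ and the test vectors are real;
- the complex case ($\beta=2$), where $\mathbb EX_{ij}^2=0$.

Put
$$A=N^{-1}T^{1/2}XX^*T^{1/2},\qquad \kappa_{ij}=\mathbb E|X_{ij}|^4-1-2/\beta,\qquad \kappa_i=N^{-1}\sum_j\kappa_{ij}.$$
Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $A$, with orthonormal eigenvectors $\mathbf u_i$. The eigenvector empirical spectral distribution at a deterministic unit vector $x$ is $\mu_x=\sum_i|\mathbf u_i^*x|^2\delta_{\lambda_i}$.

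For $z\in\mathbb C^+$, let $\omega=\omega(z)$ be the unique solution in $\mathbb C^+$ of
$$z=\omega b,\qquad b=b(z)=1-\frac1N\sum_t\frac{t}{t-\omega}.\tag{1.1}$$
Here and below, $t$ runs over the nonzero eigenvalues of $T$, with multiplicity. This is the Marchenko–Pastur equation [BMP, (1.5)] with $\omega=-1/\underline m$. Set $\omega(\bar z)=\overline{\omega(z)}$ and
$$G=(A-z)^{-1},\qquad \Pi=(bT-z)^{-1},\qquad M=b\Pi=(T-\omega)^{-1}.$$
Let $\nu_x$ be the probability measure with Stieltjes transform $x^*\Pi x$. We study
$$\Xi_x(E)=\sqrt N(\mu_x-\nu_x)([0,E]),\qquad D_x(z)=\sqrt N\,x^*(G-\Pi)x .$$

### 1.2 Previous results

**Smooth test functions.** Theorem 2 of Bai, Miao and Pan [BMP] gives a Gaussian limit for $\int f\,d\Xi_x$ when $f$ is analytic. It assumes that the fourth moment is the Gaussian one and that $x$ is asymptotically equidistributed over the spectrum of $T$. Extensions were given by Pan and Zhou [PZ] and by Xia and Bai [XB].

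The strongest result I know is due to Yang [Y]. It allows arbitrary $x$ and functions $f$ with a Hölder continuous derivative. It requires $8+\epsilon$ moments, $c\ne1$, and regularity of all edges and bulk components in the sense of Knowles and Yin [KY]. The recent limit theorem for weighted traces in [LLW] again concerns analytic $f$.

**Kolmogorov distance.** Xi, Yang and Yin [XYY] proved that $\sup_E|\Xi_x(E)|=O(N^\epsilon)$ almost surely, for regular diagonal $T$ and eight moments. They also conjectured a Gaussian limit for the whole process.

**The Brownian bridge.** For $T=I$, the question motivating [BMP] is whether
$$Y_n(s)=\sqrt{\beta n/2}\sum_{i\le ns}\big(|\mathbf u_i^*x|^2-1/n\big),\qquad 0\le s\le1,$$
converges to a Brownian bridge. Silverstein [S2] proved this for real symmetrically distributed entries and $x=(\pm n^{-1/2},\dots,\pm n^{-1/2})$. He showed in [S1] that convergence for all $x$ forces $\mathbb EX_{11}^4=3$. In [S3] he notes that this leaves open the possibility that only Gaussian entries work.

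For Wigner matrices, Bao, Pan and Zhou [BPZ] proved the analogous convergence. They assume four matching moments, subexponential tails and $\|x\|_\infty\to0$.

### 1.3 New results

Call $z\in\mathbb C^+$ **$\tau$-stable** if $|t-\omega(z)|\ge\tau$ for every nonzero eigenvalue $t$ of $T$. Call an interval $J$ **stable** if, for some $\tau>0$ and all large $n$, every $z\in\mathbb C^+$ within distance $\tau$ of $J$ is $\tau$-stable. Section 2 verifies the following examples.

1. If the empirical spectral distribution of $T$ converges, every compact interval in $(0,\infty)$ on which the limiting spectral density of $A$ is positive is stable.
2. If every nonzero eigenvalue of $T$ is at least $\delta$ and has multiplicity at least $\delta N$, for a fixed $\delta>0$, then $[0,\infty)$ is stable. This covers $T=I$ for every $c$, including $c=1$, and it allows cusps.
3. Under the regularity assumptions of [Y], $[0,\infty)$ is stable.

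To describe the covariance, let a prime denote evaluation at $z'$, and put
$$H_{xy}=x^*MTM'y,\qquad q(z,z')=N^{-1}\operatorname{tr}(TMTM'),\qquad P_x=T^{1/2}Mxx^*MT^{1/2},$$
$$K_{xy}(z,z')=\frac1{bb'}\left[\frac2\beta\,\frac{H_{xy}H_{yx}}{1-q(z,z')}+\sum_i\kappa_i(P_x)_{ii}(P'_y)_{ii}\right].\tag{1.2}$$
In the real case this is the kernel found by Yang. Under the hypotheses of [BMP] it converges to their covariance. The kernels are analytic and locally bounded on $(\mathbb C\setminus\mathbb R)^2$, so they always converge along subsequences.

Finally, let
$$\phi_{E,h}(\lambda)=\frac12-\frac1\pi\arctan\frac{\lambda-E}{h},\qquad \mathcal I=[0,(1+\sqrt c)^2].$$
In the i.i.d. case one may instead take the interval of [BMP],
$$\mathcal I=\big[\liminf\lambda_{\min}(T)\,(1-\sqrt c)_+^2,\ \limsup\lambda_{\max}(T)\,(1+\sqrt c)^2\big].$$

**Theorem 1.** *Let $x_1,\dots,x_d$ be deterministic unit vectors such that $K_{x_ix_j}\to K_{ij}$ pointwise on $(\mathbb C\setminus\mathbb R)^2$.*

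*(a) The functions $D_{x_j}$ converge jointly in law, locally uniformly on $\mathbb C\setminus\mathcal I$, to centered Gaussian analytic functions $\mathcal D_j$. These satisfy $\mathcal D_j(\bar z)=\overline{\mathcal D_j(z)}$ and $\mathbb E\,\mathcal D_i(z)\mathcal D_j(z')=K_{ij}(z,z')$. Hence, for $f$ analytic near $\mathcal I$,*
$$\sqrt N\int f\,d(\mu_{x_j}-\nu_{x_j})\Rightarrow\mathcal D_j[f]:=-\frac1{2\pi i}\oint f(z)\mathcal D_j(z)\,dz .$$

*(b) Let $J$ be either a compact interval in $(0,\infty)$ or $[0,\infty)$, and suppose that $J$ is stable. Then*
$$(\Xi_{x_1},\dots,\Xi_{x_d})\Rightarrow(\mathcal X_1,\dots,\mathcal X_d)\quad\text{in the supremum norm on }J.$$
*The limit is a centered Gaussian process with continuous paths, given by $\mathcal X_j(E)=\lim_{h\downarrow0}\mathcal D_j[\phi_{E,h}]$ in $L^2$ for $E\in J\setminus\{0\}$.*

*(c) Suppose that $[0,\infty)$ is stable. Then, jointly for any finite family of functions $f$ of bounded variation on $[0,\infty)$,*
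$$\sqrt N\int f\,d(\mu_{x_j}-\nu_{x_j})\Rightarrow-\int_0^\infty\mathcal X_j\,df .$$
*Moreover, $\sqrt N$ times the Kolmogorov distance between $\mu_{x_j}$ and $\nu_{x_j}$ converges in law to $\max|\mathcal X_j|$.*

Convergence in the supremum norm is meant as in empirical process theory. Since the limits are continuous, it is equivalent to Skorokhod convergence.

In the next theorem the basis of $\ker A$ is chosen uniformly at random, given $X$. The other eigenvectors may be chosen in any measurable way. We write $F_c$ for the Marchenko–Pastur distribution function and $x(i)$ for the coordinates of $x$.

**Theorem 2.** *Let $T=I$ and suppose that $\sum_i\kappa_i|x(i)|^4\to\alpha$. Then $Y_n$ converges in $D[0,1]$ to the continuous centered Gaussian process with covariance*
$$s\wedge s'-ss'+\frac{\beta\alpha}{2c}\chi(s)\chi(s'),\qquad \chi(s)=\int_0^s\big(F_c^{-1}(u)-1\big)\,du.\tag{1.3}$$
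*For an arbitrary sequence of unit vectors, $Y_n$ converges to a Brownian bridge if and only if $\sum_i\kappa_i|x(i)|^4\to0$. In the i.i.d. case this holds for every sequence of unit vectors if and only if $\mathbb E|X_{11}|^4=1+2/\beta$.*

The main new statements are Theorem 1(b), (c) and Theorem 2.

- Compared with the global theorem of [Y], they lower $8+\epsilon$ moments to four, replace smooth functions by all functions of bounded variation, and weaken the assumptions on $T$ and $c$.
- They give the Kolmogorov rate $N^{-1/2}$ in probability, together with its limit law.
- Theorem 2 answers Silverstein's question.

We do not treat the mesoscopic limits that are also proved in [Y].

Some condition on $T$ is needed on the whole line. Suppose the data are Gaussian and $x$ is the eigenvector of a supercritical spike. Then $\mu_x$ has an atom of order one in $(0,\infty)$ [P], while $\nu_x$ has none, so $\sup|\Xi_x|$ is of order $\sqrt N$.

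### 1.4 Method

We pass from $\Pi$ to $G$ by replacing $bT/N$ with one sample at a time, which makes the resolvent nearly a martingale. Cheng and Montanari [CM] used an interpolation of this kind for ridge regression. It is a discrete form of the method of characteristics; see [vSW], and [MM] for a recent application to covariance matrices.

Here it gives local estimates with no $N^\epsilon$ loss under four moments. A variance bound alone just fails to give tightness. We gain the missing power by splitting each martingale increment in two. The off-diagonal part has a fourth moment, and the diagonal part has a much smaller variance. We return to distribution functions through Pleijel's inversion formula, which Erdős and Schröder [ES] used for entries of functions of Wigner matrices.

## 2. Deterministic facts

Throughout, $z=E+i\eta\in\mathbb C^+$ lies in a fixed bounded set and $N$ is large. Constants $C$ may depend on this set, on $\tau$ and on the standing assumptions, but not on $n$, $z$ or $x$.

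Projecting $x$ onto the range of $T$ changes none of $\Xi$, $D$, $K$. We therefore assume that $x\in\operatorname{ran}T$ and $\|x\|\le1$.

Put $p=N^{-1}\sum_tt|t-\omega|^{-2}$ and $q_*=q(z,\bar z)=N^{-1}\sum_tt^2|t-\omega|^{-2}$. Then $b=1-q_*+p\bar\omega$, so
$$z=(1-q_*)\omega+p|\omega|^2,\qquad \eta=(1-q_*)\operatorname{Im}\omega,\qquad \gamma:=-\operatorname{Im}b=p\operatorname{Im}\omega>0.\tag{2.1}$$
If $|\omega|\ge1+2c_n$, then $|b|\ge1/2$ and hence $|\omega|\le2|z|$. It follows that
$$\eta\le\operatorname{Im}\omega\le|\omega|\le C,\qquad p\ge1/C,\qquad q_*\le1-\eta/C.$$
By Cauchy–Schwarz, $|q(z,z')|$ stays away from 1 on compact subsets of $(\mathbb C\setminus\mathbb R)^2$. This proves the local boundedness of (1.2).

The function $(bt-z)^{-1}$ maps $\mathbb C^+$ to itself and equals $-z^{-1}-tz^{-2}+O(z^{-3})$ at infinity. So it is the Stieltjes transform of a probability measure $\nu^t$ with mean $t$. The support of $\nu^t$ lies in that of the deformed Marchenko–Pastur law, and hence (see [BS]) in
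$$\big[\lambda_{\min}(T)(1-\sqrt{c_n})_+^2,\ \lambda_{\max}(T)(1+\sqrt{c_n})^2\big].$$
Since $t/(t-\omega)=\int\lambda(\lambda-z)^{-1}d\nu^t$, we have
$$|t-\omega(z)|\ge\operatorname{dist}\big(z,\operatorname{supp}\nu^t\setminus\{0\}\big).\tag{2.2}$$

The measure $\varrho=N^{-1}\sum_tt\,\nu^t$ has Stieltjes transform
$$g=N^{-1}\operatorname{tr}T\Pi=1/b-1=\omega/z-1,\qquad \operatorname{Im}g=\gamma/|b|^2.$$
As $g$ is locally bounded away from $z=0$, $\varrho$ is absolutely continuous on $(0,\infty)$. Also $\nu_x\ll\varrho$.

We use four parameters:
$$\theta=\frac\eta\gamma=\frac{1-q_*}p,\qquad \sigma=\frac\gamma{|b|}\le1,\qquad r=\frac\eta{|b|}=\theta\sigma,\qquad \ell=\eta\operatorname{Im}g=\theta\sigma^2.\tag{2.3}$$
The quantity $\ell=\int\eta^2|\lambda-z|^{-2}d\varrho$ increases with $\eta$, and
$$\eta^2/C\le\ell\le r\le\theta\le C.\tag{2.4}$$
Moreover, $\operatorname{Im}(bt-z)^{-1}=(\theta+t)|t-\omega|^{-2}\operatorname{Im}g$. So at a $\tau$-stable point, for $u,v\in\operatorname{ran}T$ of norm at most 1,
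$$|u^*Mv|\le C,\qquad \operatorname{Im}u^*\Pi u\le C\operatorname{Im}g.\tag{2.5}$$

**Lemma 3.** *Suppose that $[0,\infty)$ is stable, and let $\varrho_0=\varrho(\{0\})$. There is $E_0=E_0(n)\in[0,1]$ such that $\varrho((0,E_0])=0$ and, whenever $|z|\ge E_0/2$,*
$$r(z)\le C\eta^{9/10}|z|^{-2/5}.\tag{2.6}$$

*Proof.* The density of $\varrho$ on $(0,\infty)$ is $\operatorname{Im}\omega(E+i0)/(\pi E)$ almost everywhere. Where it is positive, (2.1) gives $q_*=1$ and $E=p|\omega|^2\ge|\omega|^2/C$. So the density is at most $CE^{-1/2}$.

Suppose that $\varrho_0>0$. As $z=i\eta\to0$, we have $\omega=z(1+g)\to-\varrho_0$ and $b\to0$. Thus $N^{-1}\sum_tt/(t+\varrho_0)=1$.

Now consider a point $E$ of positive density with $|\omega|<\tau/2$. Stability gives $t>|\omega|$ for every $t$, so $|t-\omega|^2\le t(t+3|\omega|)$. Hence
$$1=q_*\ge\frac1N\sum_t\frac t{t+3|\omega|},$$
which forces $3|\omega|\ge\varrho_0$. If instead $|\omega|\ge\tau/2$, then $|\omega|\ge\varrho_0/C$ because $\varrho_0\le C$. In both cases $E\ge\varrho_0^2/C$.

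Take $E_0=\varrho_0^2/C$ with $C$ large. For $|z|\ge E_0/2$ we have $\varrho_0\le C|z|^{1/2}$, and so
$$\frac r\eta=|1+g|\le1+\frac{\varrho_0}{|z|}+C\int_0^\infty\frac{\lambda^{-1/2}\,d\lambda}{|\lambda-z|}\le C|z|^{-1/2}\Big(1+\log\frac{|z|}\eta\Big).$$
This implies (2.6). ∎

**Verification of the examples.**

1. View the right side of $z=\omega b$ as a function of $\omega$. It converges locally uniformly on $\mathbb C^+$ to a nonconstant analytic function. At a point $E>0$ of positive limiting density, the limiting equation has a root in $\mathbb C^+$ [SC]. By Rouché's theorem and uniqueness in (1.1), $\omega(z)$ lies in a fixed compact disc in $\mathbb C^+$ for all $z\in\mathbb C^+$ near $E$ and all large $n$. Compactness of $J$ completes the argument.

2. The inequality $q_*<1$ gives $|t-\omega|\ge\delta^{3/2}$.

3. Under regularity, $|\underline m|\asymp1$ and $|1+t\underline m|\ge1/C$ in a fixed neighborhood of the nonzero support [KY, Appendix A]. Elsewhere use (2.2).

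## 3. Truncation and concentration

Choose $\varepsilon=\varepsilon_N\to0$ with $\varepsilon\ge1/\log N$ and
$$\max_{i,j}\mathbb E|X_{ij}|^4\mathbf 1_{\{|X_{ij}|>\varepsilon\sqrt N\}}\le\varepsilon^5.$$

**Lemma 4.** *There is a matrix $\hat X$ with independent entries such that $\mathbb P(\hat X\ne X)\to0$ and $|\hat X_{ij}|\le C\varepsilon\sqrt N$. Viewed as vectors in $\mathbb R^2$, $\hat X_{ij}$ and $X_{ij}$ have the same mean and covariance. Moreover, $\max_{i,j}\mathbb E|\hat X_{ij}-X_{ij}|^4\to0$.*

*Proof.* For each entry $\xi$, independently, let $\mathcal B$ be the union of $\{|\xi|>\varepsilon\sqrt N\}$ and an independent event of probability $\varepsilon N^{-2}$. Then
$$\varepsilon N^{-2}\le\mathbb P(\mathcal B)\le2\varepsilon N^{-2},\qquad \mathbb E\big[|\xi|^2\mid\mathcal B\big]\le1+\varepsilon^2N.$$
Let $m$ and $\Sigma$ be the conditional mean and covariance of $\xi$ given $\mathcal B$. On $\mathcal B$, replace $\xi$ by $m+\Sigma^{1/2}\mathbf s$, where $\mathbf s$ is an independent pair of independent random signs. This preserves the first two moments, and the new value is $O(\varepsilon\sqrt N)$. The fourth moment of the change is $O(\varepsilon^5+N^{-2})$. ∎

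It suffices to prove the theorems for $\hat X$, which we now call $X$. The numbers $\kappa_{ij}$ change by $o(1)$ uniformly, and the fourth powers remain uniformly integrable.

With probability tending to one, the spectrum of $A$ lies in any given neighborhood of $\mathcal I$. This follows from the bound $\|XX^*\|/N\le(1+\sqrt c)^2+o_P(1)$ for independent truncated entries [BS, Theorem 5.9]. In the i.i.d. case we also use the Bai–Yin limit $(1-\sqrt c)^2$ of the smallest eigenvalue when $c<1$ [BS, Theorem 5.11].

Let $Z$ be the $k$th column of $X$, and write $[P]=Z^*PZ-\operatorname{tr}P$. For deterministic matrices $P,P'$,
$$\mathbb E[P][P']=\operatorname{tr}PP'+(2/\beta-1)\operatorname{tr}PP'^{\mathsf T}+\sum_i\kappa_{ik}P_{ii}P'_{ii}.\tag{3.1}$$
This gives the first two of the following bounds. The third follows from two applications of Burkholder's inequality.
$$\|[P]\|_{L^2}\le C\|P\|_{\rm HS},\qquad |\mathbb E[P][uv^*]|\le C\|P\|\|u\|\|v\|,\qquad \Big\|\sum_{i\ne j}P_{ij}\bar Z_iZ_j\Big\|_{L^4}\le C\|P\|_{\rm HS}.\tag{3.2}$$

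An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-k})$ for every $k$, uniformly in all parameters.

We use Freedman's inequality [F, Theorem 1.6], applied to real and imaginary parts. If a complex martingale $S$ starts at 0 and has increments bounded by $m$, then
$$\mathbb P\Big(\max_k|S_k|\ge s,\ \langle S\rangle\le V\Big)\le4\Big(\frac{2eV}{ms}\Big)^{s/(2m)}.\tag{3.3}$$
Here $\langle S\rangle$ is the total predictable variation. In particular,
$$\text{if } m\le C\varepsilon\text{ and }\langle S\rangle\le N^{-1/5}\text{ w.o.p., then }\max_k|S_k|\le\sqrt\varepsilon\text{ w.o.p.}\tag{3.4}$$

Call a vector $a$ *flat* if $\|a\|_\infty\le C$ and $\|a\|^2\le CN^{2/3}$.

**Lemma 5.** *Let $a$ be a deterministic flat vector, and let $B$ be a deterministic matrix with flat rows and columns. Then, w.o.p., $|a^*Z|\le\sqrt{\varepsilon N}$ and $|[B]|\le\sqrt\varepsilon N$.*

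*Proof.* The first claim is (3.4) for the partial sums of $N^{-1/2}a^*Z$. Applying (3.4) to $N^{-1}\sum_i(|Z_i|^2-1)$ gives $\|Z\|^2\le CN$ w.o.p. Hence $\mathbb E\|Z\|^{2k}\le C_kN^k$ for every $k$.

Put $l_i=N^{-1/2}\sum_{j<i}B_{ij}Z_j$ and $l_i'=N^{-1/2}\sum_{j<i}B_{ji}\bar Z_j$. Then $[B]/N$ is the sum of the martingale differences
$$N^{-1}B_{ii}(|Z_i|^2-1)+N^{-1/2}(\bar Z_il_i+Z_il_i').$$
By the first claim, w.o.p. all $|l_i|$ and $|l_i'|$ are at most 1. We may therefore multiply the $i$th difference by the predictable indicator of $\{|l_i|,|l'_i|\le1\}$. The increments are then at most $C\varepsilon$.

Let $w_j=(B_{ij}\mathbf 1_{i>j})_i$. Burkholder's inequality in Hilbert space gives
$$\mathbb E\Big\|\sum_jZ_jw_j\Big\|^{2k}\le C_k\,\mathbb E\Big(\sum_j|Z_j|^2\|w_j\|^2\Big)^k\le C_kN^{5k/3}.$$
Thus $N^{-1}\sum_i|l_i|^2\le N^{-1/4}$ w.o.p., and likewise for $l'$. The predictable variation is at most $CN^{-1/4}$ w.o.p., so (3.4) applies. ∎

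## 4. The resolvent estimate

Let $\Phi(s)=s^4$ for $0\le s\le1$ and $\Phi(s)=2s^2-1$ for $s\ge1$. This function is convex and increasing. It satisfies $\Phi(s)\le\min(s^4,2s^2)$, and $\Phi(Cs)\le C^4\Phi(s)$ for $C\ge1$.

**Proposition 6.** *Uniformly over $\tau$-stable points $z$ with $\ell(z)\ge N^{-2/3}$,*
$$\mathbb E|\eta D_x|^2\le C\ell,\qquad|\mathbb E\,\eta D_x|\le C\sqrt{\varepsilon\ell},\tag{4.1}$$
$$\mathbb E\,\Phi(\eta|D_x|)\le Cr^{3/2},\tag{4.2}$$
$$\eta\,|\operatorname{tr}T(G-\Pi)|\le N^{1/10}\quad\text{w.o.p.}\tag{4.3}$$

Tightness will come from the fact that the exponent in (4.2) exceeds 1.

### Step 1: the interpolation

Let $y_k$ be the $k$th column of $N^{-1/2}T^{1/2}X$. Let $\mathbb E_k$ denote conditional expectation given the first $k$ columns of $X$. Put $A_k=\sum_{j\le k}y_jy_j^*$ and
$$R_k=\big(A_k+(1-\tfrac kN)bT-z\big)^{-1},\qquad\tilde R_k=\big(A_{k-1}+(1-\tfrac kN)bT-z\big)^{-1}.$$
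Set $M_k=bR_k$ and $\tilde M_k=b\tilde R_k$, so that $M_0=b\Pi$ and $M_N=bG$. Define
$$L_k=N-k+N\theta,\qquad\delta_k=N^{-1}\operatorname{tr}T(M_k-M_0).$$
Since $\sigma^2N\theta=N\ell$, we have
$$N^{1/3}\le\sigma^2L_k\le\sigma L_k\le L_k\le CN.\tag{4.4}$$

For $R=R_k$ or $\tilde R_k$, and $s=1-k/N$,
$$\operatorname{Im}R=R^*(\eta+s\gamma T)R=R(\eta+s\gamma T)R^*.$$
As $\eta+s\gamma T\ge\gamma(\theta+s)T$, every vector $u$ satisfies the Ward inequality
$$\frac{|b|^2}N\max\big(\|T^{1/2}Ru\|^2,\|T^{1/2}R^*u\|^2\big)\le\frac{\operatorname{Im}u^*Ru}{L_k\operatorname{Im}g}.\tag{4.5}$$

At step $k$, let $Z$ be the $k$th column of $X$, and abbreviate
$$L=L_k,\quad B=T^{1/2}\tilde M_kT^{1/2},\quad B^-=T^{1/2}M_{k-1}T^{1/2},\quad a_u=T^{1/2}\tilde M_k^*u,\quad\hat a_u=T^{1/2}\tilde M_ku.$$
Take $u=T^{1/2}v$ in (4.5) and use $|b|\operatorname{Im}g=\sigma$. This gives
$$\|B\|,\ \|B^-\|\le N/(\sigma L).\tag{4.6}$$

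The resolvent identity reads
$$\tilde M_k-M_{k-1}=N^{-1}\tilde M_kTM_{k-1}=N^{-1}M_{k-1}T\tilde M_k.\tag{4.7}$$
Put $\zeta=N^{-1}Z^*BZ-bg$. Since $bg=1-b$, we have $b(1+y_k^*\tilde R_ky_k)=1+\zeta$. The Sherman–Morrison formula and two applications of (4.7) give
$$M_k-M_{k-1}=\frac1N\tilde M_kT^{1/2}\,W\,T^{1/2}\tilde M_k,\qquad W=I-\frac{ZZ^*}{1+\zeta}-\frac{B^-}N.\tag{4.8}$$

### Step 2: good events

Let $\mathcal V$ consist of $x$ (or of $x_1,\dots,x_d$) and the vectors $T^{1/2}e_i$, $1\le i\le n$. Define events $\mathcal G_1\supset\mathcal E_1\supset\mathcal G_2\supset\cdots$ as follows. The event $\mathcal G_1$ is the whole space, and
$$\mathcal E_k=\mathcal G_k\cap\Big\{|[B]|\le\sqrt\varepsilon N,\ \max_{u\in\mathcal V}\big(|a_u^*Z|\vee|\hat a_u^*Z|\big)\le\sqrt{\varepsilon N}\Big\},$$
$$\mathcal G_{k+1}=\mathcal E_k\cap\Big\{|\delta_k|\le\frac{N^{1/10}}{\sigma L_k},\ \max_{u,v\in\mathcal V}|u^*(M_k-M_0)v|\le2\sqrt\varepsilon\Big\}.$$
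The event $\mathcal G_k$ depends only on the first $k-1$ columns. We work on $\mathcal G_k$ in Steps 2 and 3.

By (4.7), $T^{1/2}\tilde M_k=(I+B/N)T^{1/2}M_{k-1}$, and similarly for the adjoints. Combine this with (4.5) for $R_{k-1}$, with (4.6) and with (2.5). For $u\in\mathcal V$ we obtain
$$\frac{\|a_u\|^2+\|\hat a_u\|^2}N\le\frac CL\Big(1+\frac{|u^*(M_{k-1}-M_0)u|}\sigma\Big)\le\frac C{\sigma L}.\tag{4.9}$$
Summing (4.5) over $u=T^{1/2}e_i$ instead gives
$$\frac{\|B\|_{\rm HS}^2\vee\|B^-\|_{\rm HS}^2}{N^2}\le\Big(1+\frac1{\sigma L}\Big)^2\,\frac{1+|\delta_{k-1}|/\sigma}L\le\frac{1+CN^{-1/5}}L.\tag{4.10}$$

The bound (4.9) also holds with $M_{k-1}$ in place of $\tilde M_k$. So (4.7) gives $|u^*(\tilde M_k-M_{k-1})v|\le C/(\sigma L)$ for $u,v\in\mathcal V$, and hence $|u^*\tilde M_kv|\le C$. It follows that $a_u$ and $\hat a_u$ are flat for $u\in\mathcal V$, as are the rows and columns of $B$.

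By Lemma 5, $\mathcal E_k$ has overwhelming conditional probability on $\mathcal G_k$. We may thus insert or remove $\mathbf 1_{\mathcal E_k}$ in conditional expectations of quantities bounded by a power of $N$. The cost is smaller than every power of $N$.

Finally, $\zeta=\delta_{k-1}+N^{-2}\operatorname{tr}BB^-+[B]/N$, and $|\delta_{k-1}|\le N^{-1/15}L^{-1/2}$ by (4.4). Hence
$$\mathbb E_{k-1}\zeta=\delta_{k-1}+O(L^{-1}),\qquad\mathbb E_{k-1}|\zeta|^2\le C/L,\qquad|\zeta|\le2\sqrt\varepsilon\ \text{ on }\mathcal E_k.\tag{4.11}$$

### Step 3: one increment

Put $\Delta_k=\mathbf 1_{\mathcal E_k}(M_k-M_{k-1})$. For unit vectors $v,w$, let $\varphi=v^*ZZ^*w$. Then
$$v^*Ww=-[wv^*]+\varphi\zeta-\frac{\varphi\zeta^2}{1+\zeta}+O\Big(\frac1{\sigma L}\Big).$$
The first term has mean zero. By (3.2), (4.6) and (4.11),
$$|\mathbb E_{k-1}\varphi\zeta|\le|\delta_{k-1}|+\frac C{\sigma L},\qquad\mathbb E_{k-1}\mathbf 1_{\mathcal E_k}|\varphi||\zeta|^2\le C\sqrt{\varepsilon/L}.$$
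Therefore $\|\mathbb E_{k-1}\mathbf 1_{\mathcal E_k}W\|\le C\sqrt{\varepsilon/L}$. For any vectors $u,v$ determined by the first $k-1$ columns, (4.8) and (3.2) now give
$$|\mathbb E_{k-1}u^*\Delta_kv|\le C\sqrt{\frac\varepsilon L}\,\frac{\|a_u\|\|\hat a_v\|}N,\qquad\mathbb E_{k-1}|u^*\Delta_kv|^2\le C\frac{\|a_u\|^2\|\hat a_v\|^2}{N^2}.\tag{4.12}$$
For $u,v\in\mathcal V$, the definition of $\mathcal E_k$ and (4.9) also give $|u^*\Delta_kv|\le C\varepsilon$.

Next let $\partial_k=N^{-1}\operatorname{tr}T\Delta_k$ and $\Gamma=N^{-2}\operatorname{tr}B^2$. On $\mathcal E_k$,
$$\partial_k=N^{-2}\operatorname{tr}B^2W=\frac{\Gamma\zeta-N^{-2}[B^2]}{1+\zeta}+O\Big(\frac1{\sigma L^2}\Big).$$
By (4.6), (4.10) and (4.11), the numerator has conditional $L^2$ norm at most $C\sigma^{-1}L^{-3/2}$. Write $(1+\zeta)^{-1}=1+O(|\zeta|)$ and apply Cauchy–Schwarz. This yields
$$|\mathbb E_{k-1}\partial_k|\le\frac{1+CN^{-1/5}}L|\delta_{k-1}|+\frac C{\sigma L^2},\qquad\mathbb E_{k-1}|\partial_k|^2\le\frac C{\sigma^2L^3}.\tag{4.13}$$

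Apply (4.5) with $u=y_k$, and use $\operatorname{Im}y_k^*\tilde R_ky_k\le|1+\zeta|/|b|$. We get $N^{-2}|Z^*B^2Z|\le|1+\zeta|/(\sigma L)$, and so
$$|\partial_k|\le C/(\sigma L).\tag{4.14}$$

### Step 4: the event $\mathcal G_{N+1}$ holds w.o.p.

For $u,v\in\mathcal V$, consider $\sum_{j\le k}u^*\Delta_jv$. By (4.9) and (4.12), its total drift is at most $C(N\ell)^{-1/2}$. Its martingale part has increments at most $C\varepsilon$ and predictable variation at most $C/(N\ell)$. By (3.4), w.o.p.,
$$\max_k\max_{u,v\in\mathcal V}\Big|\sum_{j\le k}u^*\Delta_jv\Big|\le2\sqrt\varepsilon.\tag{4.15}$$

For each $k$, apply (3.3) to $\sum_{j\le k}(\partial_j-\mathbb E_{j-1}\partial_j)$. By (4.13) and (4.14) we may take $m=C/(\sigma L_k)$, $V=m^2$ and $s=m\log N$. So, w.o.p., this sum is at most $C\log N/(\sigma L_k)$ for every $k$. Also, w.o.p., none of the events $\mathcal G_k\setminus\mathcal E_k$ occurs.

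Suppose that all these bounds hold and that $\mathcal G_k$ occurs. Then $\mathcal E_k$ occurs, and $M_j-M_0=\sum_{i\le j}\Delta_i$ for $j\le k$. By (4.13), for $j\le k$,
$$|\delta_j|\le\frac{C\log N}{\sigma L_j}+S_j,\qquad S_j:=\sum_{i\le j}\frac{1+CN^{-1/5}}{L_i}|\delta_{i-1}|.$$
Since $L_{j-1}=L_j+1$, it follows that
$$L_jS_j\le\Big(1+\frac{CN^{-1/5}}{L_{j-1}}\Big)L_{j-1}S_{j-1}+\frac{C\log N}{\sigma L_{j-1}}.$$
As $\sum_jL_j^{-1}\le C\log N$, iteration gives $|\delta_k|\le C\log^2N/(\sigma L_k)$. Together with (4.15), this shows that $\mathcal G_{k+1}$ occurs.

By induction, $\mathcal G_{N+1}$ holds w.o.p. The bound on $\delta_N$ in its definition is (4.3).

### Step 5: sharp moments

Put $U_k=\sum_{j\le k}x^*\Delta_jx$ and $\psi=(N\theta)^{-1/2}$. Then
$$\sum_kL_k^{-2}\le C\psi^2,\qquad\sum_kL_k^{-3/2}\le C\psi,\qquad\sum_kL_k^{-1}\le C\theta^{-1/2},\qquad\psi/\sigma\le N^{-1/6}.$$
By (4.9),
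$$w_k:=\mathbf 1_{\mathcal G_k}\frac{\|a_x\|\|\hat a_x\|}N\le\frac C{L_k}\Big(1+\frac{|U_{k-1}|}\sigma\Big).\tag{4.16}$$

Let $u_*=\max_k\|U_k\|_{L^2}$. By (4.12), $u_*\le C\psi(1+u_*/\sigma)$, and therefore $u_*\le C\psi$. The drift $U^0=\sum_k\mathbb E_{k-1}x^*\Delta_kx$ then satisfies $\|U^0\|_{L^2}\le C\sqrt\varepsilon\,\psi$.

On $\mathcal G_{N+1}$ we have $\eta D_x=\sqrt N(\eta/b)U_N$. Both sides are always bounded by a power of $N$, so the complementary event is negligible. Since $\sqrt N\,r\psi=\sqrt\ell$, this proves (4.1).

To prove (4.2), write $x^*\Delta_kx=d_k+f_k$, where
$$d_k=-\frac{\mathbf 1_{\mathcal E_k}}{N(1+\zeta)}\sum_i\overline{a_x(i)}\,\hat a_x(i)\,(|Z_i|^2-1).$$
The coordinates of $a_x$ and $\hat a_x$ are bounded on $\mathcal G_k$, so
$$\mathbb E_{k-1}|d_k|^2\le Cw_k/N.$$
The remainder $f_k$ is $O(w_k)$ plus a bounded multiple of the off-diagonal part of $N^{-1}a_x^*ZZ^*\hat a_x$. By (3.2),
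$$\mathbb E_{k-1}|f_k|^4\le Cw_k^4.$$

Let $U^1,U^2,U^3$ be the sums over $k$ of the conditionally centered versions of
$$f_k\mathbf 1_{\{|U_{k-1}|\le\sigma\}},\qquad f_k\mathbf 1_{\{|U_{k-1}|>\sigma\}},\qquad d_k,$$
respectively. Then $U_N=U^0+U^1+U^2+U^3$. Burkholder's inequality, (4.16) and $u_*\le C\psi$ give
$$\|U^1\|_{L^4}\le C\psi,\qquad\|U^2\|_{L^2}\le C\psi^2/\sigma,\qquad\|U^3\|_{L^2}^2\le CN^{-1}\theta^{-1/2}.$$
By (4.12) and (4.16), $|U^0|$ is at most $C\psi$ plus a variable of $L^2$ norm at most $C\psi^2/\sigma$. Consequently $\sqrt N\,r|U_N|\le V_1+V_2$, where
$$\mathbb EV_1^4\le C\ell^2,\qquad\mathbb EV_2^2\le C\big(N^{-1}+r^2\theta^{-1/2}\big).$$
Both bounds are at most $Cr^{3/2}$, by (2.4) and $\ell\ge N^{-2/3}$. Since $\Phi(V_1+V_2)\le C(V_1^4+V_2^2)$, we obtain (4.2). This proves Proposition 6. ∎

## 5. Proof of Theorem 1(a)

Fix finitely many nonreal points. Each point in $\mathbb C^+$ is $\tau$-stable with $\tau=\eta$, because $\operatorname{Im}\omega\ge\eta$. In the lower half-plane we take adjoints. At these points $|b|$, $\theta$ and $\sigma$ are of order one, $L_k\asymp N$, and $\|M_k\|,\|\tilde M_k\|\le C$ deterministically.

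**Martingale approximation.** Put $P_{x,k}=\hat a_xa_x^*=T^{1/2}\tilde M_kxx^*\tilde M_kT^{1/2}$. By (4.8), (4.11) and Step 4, the variable $x^*\Delta_kx+N^{-1}[P_{x,k}]$ has $L^2$ norm $O(\sqrt\varepsilon/N)$. By (4.12), its conditional mean is $O(\sqrt\varepsilon N^{-3/2})$. Hence
$$D_x(z)=-\frac1{b\sqrt N}\sum_{k=1}^N[P_{x,k}]+o_P(1),\tag{5.1}$$
where the $k$th bracket uses the $k$th column of $X$.

**Lindeberg's condition.** It suffices that $|[P]|^2$ be uniformly integrable over deterministic $P$ with $\|P\|_{\rm HS}\le C$. The off-diagonal part of $[P]$ is bounded in $L^4$ by (3.2). In the diagonal part, split $|Z_i|^2$ at a fixed level and center both pieces. The bounded piece gives a sum bounded in $L^4$. The other gives a sum whose $L^2$ norm tends to zero uniformly as the level grows.

**Products of two resolvents.** Put $Q_k=M_kTM_k'$ and $q_k=N^{-1}\operatorname{tr}TQ_k$, with primes referring to $z'$. W.o.p.,
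$$Q_k-Q_{k-1}=\Delta_kTM'_{k-1}+M_{k-1}T\Delta'_k+\Delta_kT\Delta'_k.$$
Test this against deterministic $u,v$ of norm at most 1. By (4.12), the first two terms have conditional mean $O(N^{-3/2})$ and $L^2$ norm $O(N^{-1})$.

On $\mathcal E_k\cap\mathcal E_k'$ the third term is $N^{-2}a_u^*WBB'W'\hat a'_v$. Here $W=-ZZ^*/(1+\zeta)+O(1)$ in operator norm. Lemma 5 gives $N^{-1}Z^*BB'Z=q_{k-1}+O(\sqrt\varepsilon)$ w.o.p. So the third term equals
$$N^{-1}q_{k-1}(a_u^*Z)(Z^*\hat a'_v)$$
up to an error $o(N^{-1})$ in $L^2$. This expression has conditional mean $N^{-1}q_{k-1}u^*Q_{k-1}v+O(N^{-2})$ and $L^2$ norm $O(N^{-1})$.

Doob's inequality now shows that
$$\max_k\Big|u^*\Big(Q_k-Q_0-\frac1N\sum_{j<k}q_jQ_j\Big)v\Big|\to0\quad\text{in }L^2,$$
uniformly in $u,v$. Averaging over $u=v=T^{1/2}e_i$ gives $q_k=q_0+N^{-1}\sum_{j<k}q_j^2+o_P(1)$, uniformly in $k$. The $q_k$ are bounded and $|q_0|\le1-1/C$. Two applications of the discrete Gronwall inequality give, uniformly in $k$,
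$$q_k=\frac{q_0}{1-kq_0/N}+o_P(1),\qquad u^*Q_kv=\frac{u^*Q_0v}{1-kq_0/N}+o_P(1).\tag{5.2}$$

**The covariance.** We apply (3.1) to (5.1). By (5.2), uniformly in $k$,
$$\operatorname{tr}P_{x,k}P'_{y,k}=\frac{H_{xy}H_{yx}}{(1-kq_0/N)^2}+o_P(1).$$
The average of this over $k$ is $H_{xy}H_{yx}/(1-q_0)+o_P(1)$. In the real case $P'_{y,k}$ is symmetric, so the transpose term in (3.1) makes an equal contribution.

On $\mathcal G_{N+1}$, each diagonal entry of $P_{x,k}-P_x$ is $O(\sqrt\varepsilon)$. The diagonals of $P_{x,k}$ and $P_x$ have absolute sum at most $C$. So the last term of (3.1) averages to $\sum_i\kappa_i(P_x)_{ii}(P'_y)_{ii}+o_P(1)$.

The predictable covariance in (5.1) is therefore $K_{xy}(z,z')+o_P(1)$. The martingale central limit theorem [HH, Corollary 3.1] gives the stated finite-dimensional limits on $\mathbb C\setminus\mathbb R$.

**Locally uniform convergence.** Let $\mathcal K\subset\mathbb C\setminus\mathcal I$ be compact and symmetric about the real axis. By (2.2), its points in $\mathbb C^+$ are $\tau$-stable for a fixed $\tau$, and $\ell\asymp\eta^2$ there. So (4.1) gives $\mathbb E|D_x(z)|^2\le C$ for $z\in\mathcal K$ with $|\eta|\ge N^{-1/4}$.

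On an event $\Omega$ of probability tending to one, the spectrum of $A$ stays a fixed distance from $\mathcal K$. On $\Omega$, the function $D_x$ is analytic near $\mathcal K$ and $|D_x|\le C\sqrt N$. Thus
$$\mathbb E\,\mathbf 1_\Omega\int_{\mathcal K}\log^+|D_x|\,dE\,d\eta\le C+CN^{-1/4}\log N.$$
Since $\log^+|D_x|$ is subharmonic, the supremum of $|D_x|$ over any compact subset of the interior of $\mathcal K$ is tight. Montel's theorem and the finite-dimensional limits prove the first assertion of (a). Cauchy's formula gives the second. ∎

## 6. Proof of Theorem 1(b) and (c)

Let $\Lambda=(1+\sqrt c)^2+1$. If $J$ is compact, put $J_n=J$. If $J=[0,\infty)$, put $J_n=[E_0,\Lambda]$, with $E_0$ from Lemma 3.

In both cases (2.6) holds for $|z|\ge\frac12\min J_n$. For compact $J$ this is because $r=\eta|\omega|/|z|\le C\eta$. Define
$$\Xi_x^h(E)=\sqrt N\int\phi_{E,h}\,d(\mu_x-\nu_x).$$

**Lemma 7.** *For each $h\le\min(1,\tau)/3$ and all large $N$, uniformly in $x$,*
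$$\mathbb E\sup_{E\in J_n}|\Xi_x(E)-\Xi_x^h(E)|\le Ch^{1/12}+CN^{-1/10}.$$

*Proof.* The measure $\varrho$ has no atom in $J_n$. So for each $E\in J_n$ there is a unique $\eta_E>0$ with $\ell(E+i\eta_E)=N^{-3/5}$. By (2.4), $\eta_E\le CN^{-3/10}<h$.

We use the following elementary form of Pleijel's formula. For all real $u$,
$$\Big|\mathbf 1_{\{u\le0\}}-\frac12+\frac{\arctan u}\pi+\frac u{\pi(1+u^2)}\Big|\le\frac C{1+u^2}.$$
Put $u=(\lambda-E)/\eta_E$ and integrate against $\mu_x$ and $\nu_x$. By (2.5),
$$|\Xi_x(E)-\Xi_x^{\eta_E}(E)|\le C\eta_E|D_x(E+i\eta_E)|+C\sqrt N\,N^{-3/5}.$$
Also $\partial_\eta\Xi_x^\eta(E)=\pi^{-1}\operatorname{Re}D_x(E+i\eta)$. Hence
$$\sup_{J_n}|\Xi_x-\Xi_x^h|\le C\sum_{j:\,2^{-j}\le2h}\Sigma_j+CN^{-1/10},\tag{6.1}$$
where $\Sigma_j$ is the supremum of $\eta|D_x|$ over
$$\mathcal S_j=\{E+i\eta:\ E\in J_n,\ 2^{-j-1}\le\eta\le2^{-j},\ \eta\ge\eta_E\}.$$
We set $\Sigma_j=0$ if this set is empty.

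Choose a maximal $2^{-j-3}$-separated set of points $z_i\in\mathcal S_j$. The closed discs of radius $2^{-j-3}$ about these points cover $\mathcal S_j$. Consider the concentric discs of twice that radius. Their points are $\tau$-stable and satisfy $|z|\ge|z_i|/2$. By Harnack's inequality for $\operatorname{Im}g$, they also satisfy $\ell\ge N^{-3/5}/C\ge N^{-2/3}$.

On each small disc, the supremum of $\eta|D_x|$ is at most $C$ times its average over the doubled disc. Jensen's inequality, (4.2) and (2.6) therefore give
$$\Phi(\mathbb E\Sigma_j)\le\mathbb E\Phi(\Sigma_j)\le C\,2^{-27j/20}\sum_i|z_i|^{-3/5}\le C\,2^{-27j/20}\sum_{k=1}^{C2^j}(k2^{-j})^{-3/5}\le C\,2^{-7j/20}.$$
So $\mathbb E\Sigma_j\le C2^{-7j/80}\le C2^{-j/12}$. Summing in (6.1) proves the lemma. ∎

**Compact $J$.** The function $\phi_{E,h}$ is analytic in the strip $|\operatorname{Im}\lambda|<h$. By part (a), $\Xi^h_{x_j}$ converges to $E\mapsto\mathcal D_j[\phi_{E,h}]$, uniformly on compact sets and jointly in finitely many $j$ and $h$.

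By Lemma 7 and Fatou's lemma, these limits are Cauchy in $L^1(C(J))$ as $h\downarrow0$. Their limit $(\mathcal X_j)$ is continuous, centered and Gaussian. Lemma 7 and the approximation theorem [B, Theorem 3.2] give (b).

**The half-line.** Pass to a subsequence along which $E_0$ converges. The same argument shows that the processes $E\mapsto\Xi_{x_j}(E\vee E_0)$ converge uniformly on $[0,\Lambda]$ to continuous centered Gaussian processes $\mathcal X_j$. The convergence is joint with that of the $D_{x_j}$. Also, $\Xi_{x_j}$ vanishes on $[\Lambda,\infty)$ with probability tending to one.

It remains to treat $[0,E_0]$. Since $\nu_x((0,E_0])=0$,
$$\Xi_x(0)\le\Xi_x(E)\le\Xi_x(E_0)\qquad(0\le E\le E_0).$$
We show that $\Xi_x(E_0)-\Xi_x(0)\to0$ in probability. It is enough to consider subsequences of two kinds.

- Suppose that $\varrho_0<N^{-2/3}$. By (2.5), $\nu_x(\{0\})\le C\varrho_0$, so $\Xi_x(0)\ge-o(1)$. The limit of $\Xi_x(E_0)$ is then centered and nonnegative, hence zero.
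- Suppose that $\varrho_0\ge N^{-2/3}$. Then $\ell(i\eta)\ge N^{-2/3}$ for every $\eta>0$, and $\Xi_x(0)=\lim_{\eta\downarrow0}\eta\operatorname{Im}D_x(i\eta)$. By (4.1) and bounded convergence, $\Xi_x(0)$ is bounded in $L^2$ and its mean tends to zero. Any joint limit of $(\Xi_x(0),\Xi_x(E_0))$ consists of two ordered variables of mean zero, which must be equal.

This proves uniform convergence along the subsequence.

The function $\Xi_x^h$ is the Poisson integral of $\Xi_x$, extended by zero to $E<0$. Hence $\mathcal D_j[\phi_{E,h}]$ is the Poisson integral of $\mathcal X_j$, and it tends to $\mathcal X_j(E)$ for each $E>0$. The limit therefore does not depend on the subsequence, and (b) follows.

**Part (c).** By integration by parts, $\sqrt N\int f\,d(\mu_x-\nu_x)$ is a linear functional of $\Xi_x$. It is bounded by $\sup|\Xi_x|$ times the total variation of $f$. On continuous paths it is the Riemann–Stieltjes integral $-\int\Xi_x\,df$. Both assertions follow from (b) by the continuous mapping theorem. ∎

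## 7. Proof of Theorem 2

**The covariance.** For $T=I$, the matrices $M=(1-\omega)^{-1}$ and $\Pi=M/b$ are scalars, and $\Pi$ is the Stieltjes transform of $F_{c_n}$. We have
$$q=c_nMM',\qquad z-z'=(1-q)(\omega-\omega'),\qquad 1/\Pi=1-c_nM-z.$$
These identities give $\Pi-\Pi'=\Pi\Pi'(\omega-\omega')$. Consequently
$$\frac{(MM')^2}{bb'(1-q)}=\frac1{c_n}\Big(\frac{\Pi-\Pi'}{z-z'}-\Pi\Pi'\Big).$$
The equation $c_nz\Pi^2+(z+c_n-1)\Pi+1=0$ also gives
$$\frac{M^2}b=\Pi(1+z\Pi)=-\frac1{c_n}\int\frac{\lambda-1}{\lambda-z}\,dF_{c_n}.$$
So (1.2) converges, and Cauchy's formula yields
$$\mathbb E\,\mathcal D[f_1]\mathcal D[f_2]=\frac2{\beta c}\operatorname{Cov}_{F_c}(f_1,f_2)+\frac\alpha{c^2}\prod_{j=1}^2\int(\lambda-1)f_j\,dF_c.$$
By Theorem 1(b), $\sqrt{\beta c/2}\,\Xi_x$ converges uniformly on $[0,\infty)$ to $Y\circ F_c$. Here $Y$ is the continuous Gaussian process on $[s_0,1]$ with covariance (1.3), and $s_0=F_c(0)$.

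**The eigenvalue distribution.** Let $F^A$ be the empirical spectral distribution function of $A$, and put
$$\bar\Xi=\sqrt N(F^A-F_{c_n})=n^{-1}\sum_i\Xi_{e_i}.$$
Lemma 7 and the second-moment bound in (4.1) pass to this average by convexity. By (4.3), the corresponding Stieltjes transform $n^{-1}\sum_iD_{e_i}(z)$ tends to zero in probability at each nonreal $z$. The last part of Section 5 and Lemma 7 then give $\sup_{E\ge E_0}|\bar\Xi(E)|\to0$ in probability.

Since $\dim\ker A\ge(n-N)_+$, we also have $0\le\bar\Xi(E)\le\bar\Xi(E_0)$ on $[0,E_0]$. Thus $\sup|\bar\Xi|\to0$ in probability, and
$$Y_n\circ F^A=\sqrt{\beta c_n/2}\,(\Xi_x-\bar\Xi)\Rightarrow Y\circ F_c\quad\text{uniformly on }[0,\infty).\tag{7.1}$$

**Positive eigenvalues.** Let $k_0=\dim\ker A$, so that $k_0/n\to s_0$ in probability. The limits of $\Xi_x$ and $\bar\Xi$ are continuous. Hence all atoms of $\mu_x$ and $F^A$ in $(0,\infty)$ are uniformly $o_P(N^{-1/2})$. Uniformly in $k>k_0$, it follows that
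$$Y_n(k/n)=Y_n(F^A(\lambda_k))+o_P(1),\qquad F_c(\lambda_k)=k/n+o_P(1).$$
With (7.1), this shows that $Y_n(s\vee k_0/n)\Rightarrow Y(s\vee s_0)$ uniformly in $s\in[0,1]$.

**The kernel.** Suppose that $k_0\ge1$. Let $S_k$ be the sum of the squared moduli of $k$ independent standard real or complex Gaussian variables, independent of $X$. The basis of $\ker A$ is uniform, so for $k\le k_0$ we may write
$$Y_n(k/n)=\frac k{k_0}Y_n(k_0/n)+\sqrt{\frac n{k_0}}\,\mu_x(\{0\})\cdot\sqrt{\frac{\beta k_0}2}\Big(\frac{S_k}{S_{k_0}}-\frac k{k_0}\Big).$$
By Donsker's theorem, the last factor has a tight supremum, uniformly in $k_0$. As $k_0\to\infty$, it converges to a Brownian bridge $B^\circ$ independent of $Y$.

If $s_0=0$, then $Y_n(k_0/n)\to0$ in probability, and
$$\sqrt{n/k_0}\,\mu_x(\{0\})\le\sqrt{k_0/n}+C|Y_n(k_0/n)|\to0.$$
So the kernel contributes nothing.

If $s_0>0$, the limit on $[0,s_0]$ is
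$$(s/s_0)Y(s_0)+\sqrt{s_0}\,B^\circ(s/s_0).$$
Since $\chi(s)=-s$ on this interval, the resulting process has covariance (1.3) on all of $[0,1]$.

Finally, $\sum_i\kappa_i|x(i)|^4$ is bounded and $\chi\not\equiv0$. Passing to subsequences gives the criterion for convergence to a Brownian bridge. In the i.i.d. case all $\kappa_i$ equal $\mathbb E|X_{11}|^4-1-2/\beta$, and the choice $x=e_1$ shows that this number must vanish. ∎
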